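\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\KK}{\mathbf K}
\newcommand{\D}{\mathcal D}
\newcommand{\dk}{\,\tfrac{dk}{(2\pi)^d}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\allowdisplaybreaks

\title{\textbf{Optimal-order expansions of fundamental solutions for parabolic systems with space-time random coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly parabolic systems in dimension $d\ge2$ whose coefficients are stationary in space and time, locally regular, and satisfy a spectral gap inequality. We construct stationary correctors of all orders below $(d+2)/2$ and use them to expand the fundamental solution, its gradients, and its mixed derivative. The relative error is $(\varepsilon/\sqrt{t-s})^{(d+2)/2}$, multiplied by the square root of a logarithm when $d$ is even. It holds in every finite moment and has Gaussian decay. An example shows that the kernel estimate is sharp, including the logarithm. As a consequence, the known first-order estimates hold without any logarithmic factor. The proof uses no flux corrector. It follows the evolution of complex plane waves and relies on an exact composition identity for their averages.
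\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the fundamental solution $\Gamma_\varepsilon(x,t;y,s)$ of
\begin{equation}
\partial_t+\mathcal L_\varepsilon=\partial_t-\nabla\cdot a(x/\varepsilon,t/\varepsilon^2)\nabla,\qquad\varepsilon>0,
\end{equation}
in $\R^d\times\R$, $d\ge2$, where $a$ is a stationary random field. Our goal is to expand $\Gamma_\varepsilon$ and its spatial derivatives, pointwise and with Gaussian decay, up to the order $\varepsilon^{(d+2)/2}$ of the random fluctuations.

Large-scale regularity for such operators is due to Armstrong, Bordas, and Mourrat \cite{ABM} and to Bella, Chiarini, and Fehrman \cite{BCF}. Under a spectral gap inequality, Geng and Xu \cite{GX} proved that the first-order corrector is stationary. They wrote down the second-order corrector equation and left the higher-order theory open. First-order expansions of the fundamental solution were obtained by Geng and Shen \cite{GS} for periodic coefficients, and by Armstrong, Kuusi, and Mourrat \cite[Chapters 8 and 9]{AKM} for random coefficients independent of time.

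The closest work is that of Pan, Wang, and Xu \cite{PWX}, whose assumptions we adopt. They prove annealed Gaussian bounds and first-order expansions. In terms of $R=\sqrt{t-s}/\varepsilon\ge2$, their relative error is $R^{-1}$ for the kernel and $R^{-1}\ln R$ for its derivatives, with a further factor $\ln^{3/4}R$ when $d=2$. They remark that their method should extend to higher orders, but state no such result. To our knowledge these are the best estimates available in this setting.

For random elliptic operators, higher-order correctors and expansions up to order $d/2$ were developed in \cite{Gu,BFFO,DO}. Bella, Giunti, and Otto \cite{BGO2} obtained the related multipole expansions. For environments that depend on time, Conlon and Fahim \cite{CF} estimated the averaged kernel by Fourier methods, and \cite{BMP,DG} contain quenched local limit theorems for environments that are independent in time.

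Two difficulties arise beyond first order. First, the usual argument needs a hierarchy of flux correctors, in which one time derivative competes with two space derivatives; see \cite[Section 1.2]{GX}. Second, a spectral gap gives no independence between past and future. The averaged kernel is therefore not a semigroup, and the correlation of the forward and backward correctors enters the expansion. We deal with both points by comparing exact solutions only, and by identifying the failure of the semigroup property as a covariance.

Section \ref{s2} contains the fluctuation and weak-norm estimates. The correctors are constructed in Section \ref{s3}. Section \ref{s4} treats plane waves of arbitrary frequency, and Section \ref{s5} proves the expansion and its optimality.

\subsection{Assumptions and main results}

We use scalar notation, but keep all products in the order required for systems. For a system, $\Gamma_\varepsilon$, the entries $a_{ij}$, and the correctors are square matrices, and $I$ is the identity matrix. We assume that
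\begin{equation}\label{ell}
\lambda|F|^2\le F\cdot a(z)F,\qquad|a(z)F|\le\Lambda|F|\qquad\text{for all $F$ and all }z=(x,t).
\end{equation}
The ensemble $\langle\cdot\rangle$ is stationary and ergodic under space-time shifts, and satisfies
\begin{equation}\label{sg}
\big\langle(F-\langle F\rangle)^2\big\rangle\le\lambda_1\Big\langle\int_{\R^{d+1}}\Big(\fint_{Q_1(z)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dz\Big\rangle
\end{equation}
for random variables $F=F(a)$. Here $Q_1(z)=B_1(x)\times(t-1,t+1)$ and $\partial F/\partial a$ is the functional derivative. We write $\|F\|_p=\langle|F|^p\rangle^{1/p}$ and assume that, for some $\bar\sigma\in(0,1)$,
\begin{equation}\label{hol}
\big\|[a]_{C^{\sigma,\sigma/2}(Q_1(0))}\big\|_p\le\lambda_2(\sigma,p)<\infty\qquad\text{for all }\sigma\in(0,\bar\sigma),\ p<\infty .
\end{equation}
These assumptions are in force throughout.

We use one quantitative result from the literature. By \cite[Theorem 1.1]{PWX}, there is $\kappa_0>0$, depending only on the ellipticity constants, such that $\Gamma:=\Gamma_1$ satisfies
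\begin{equation}\label{G}
\|\nabla_x^b\nabla_y^{b'}\Gamma(x,t;y,s)\|_p\le\frac{C_p}{(t-s)^{(d+b+b')/2}}\exp\Big\{-\frac{\kappa_0|x-y|^2}{t-s}\Big\}
\end{equation}
for all $b,b'\in\{0,1\}$, $p<\infty$, $x,y\in\R^d$ and $s<t$.

We also use the composition, duality, and representation formulas for $\Gamma$ \cite{CDK}, and the following standard facts about the first-order corrector; see \cite{BCF,GX}. Its gradient $\nabla\phi_i$ is the unique stationary, square-integrable, mean-zero gradient field with $\partial_t\phi_i=\nabla\cdot a(e_i+\nabla\phi_i)$. It satisfies $\langle\nabla\phi_i\cdot a(e_i+\nabla\phi_i)\rangle=0$. The homogenized tensor $\bar ae_i=\langle a(e_i+\nabla\phi_i)\rangle$ satisfies \eqref{ell} with $\Lambda^2/\lambda$ in place of $\Lambda$. We denote the homogenized fundamental solution by $\Gamma_0$.

Set $n=d+2$, and let $N=\lceil d/2\rceil$ be the largest integer smaller than $n/2$. Define
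\begin{equation}
\omega(R)=\begin{cases}R^{-n/2}&\text{if $d$ is odd},\\ R^{-n/2}\ln^{1/2}(2+R)&\text{if $d$ is even}.\end{cases}
\end{equation}

\begin{theorem}[Higher-order correctors]\label{T1}
There are stationary fields $\phi_\alpha$, $1\le|\alpha|\le N$, and stationary curl-free fields, denoted by $\nabla\phi_\alpha$, $|\alpha|=N+1$, with the following properties. These fields, and the gradients of the former, have mean zero and finite moments of all orders. The polynomials in $\xi\in\mathbb C^d$
\[
\Phi^0=I+\sum_{1\le|\alpha|\le N}\xi^\alpha\phi_\alpha,\qquad
\Phi^1=(\nabla+\xi)\Phi^0+\sum_{|\alpha|=N+1}\xi^\alpha\nabla\phi_\alpha,\qquad
A=\langle\xi\cdot a\Phi^1\rangle
\]
satisfy
\begin{equation}\label{hier}
\partial_t\Phi^0+\Phi^0A=(\nabla+\xi)\cdot a\Phi^1
\end{equation}
in each degree at most $N$, in the sense of distributions. In particular $\phi_{e_i}=\phi_i$ is the first-order corrector, and $A(\xi)=\xi\cdot\bar a\xi+O(|\xi|^3)$.
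\end{theorem}

The correctors used below are those constructed in Proposition \ref{P2}. Write $\Phi^b(\xi;z)=\sum_\alpha\xi^\alpha\Phi^b_\alpha(z)$. The reflected adjoint field $\tilde a(y,s)=a^*(y,-s)$ satisfies the same assumptions as $a$. Let $\tilde\Phi^b_\beta$ be its correctors, and set
\[
\Phi^{*b}_\beta(y,s)=\tilde\Phi^b_\beta(y,-s)^T,\qquad\Phi^{*b}(\xi)=\sum_\beta(-\xi)^\beta\Phi_\beta^{*b},\qquad Z(\xi)=\big\langle\Phi^{*0}(\xi;0)\Phi^0(\xi;0)\big\rangle .
\]
Thus $\Phi^{*0}_{e_j}=\phi_j^*$ and $\Phi^{*1}_{e_j}=e_j+\nabla\phi_j^*$, where $\phi_j^*$ is the transposed backward corrector, and $Z=I+O(|\xi|^2)$. We define deterministic kernels $K_j$ by the Taylor expansion in $\epsilon$
\begin{equation}\label{defK}
e^{\tau\epsilon^{-2}A(\epsilon\xi)}Z(\epsilon\xi)^{-1}=\sum_{j\ge0}\epsilon^j\hat K_j(\xi,\tau),\qquad K_j(x,\tau)=\int_{\R^d}e^{ik\cdot x}\hat K_j(ik,\tau)\dk .
\end{equation}
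Then $K_0=\Gamma_0$. For a single equation, $K_1=\tau A^{(3)}(\nabla)\Gamma_0$, where $A^{(3)}$ is the cubic part of $A$.

\begin{theorem}[Expansions of optimal order]\label{T2}
For $b,b'\in\{0,1\}$, $z=(x,t)$ and $z'=(y,s)$ with $s<t$, let
\begin{equation}\label{defE}
\mathcal E_\varepsilon^{b,b'}=\nabla_x^b\nabla_y^{b'}\Gamma_\varepsilon(z;z')-\sum\varepsilon^{|\alpha|+|\beta|+j-b-b'}\,\Phi^b_\alpha(z/\varepsilon)\,\partial_x^\alpha\partial_y^\beta K_j(x-y,t-s)\,\Phi^{*b'}_\beta(z'/\varepsilon).
\end{equation}
Here $z/\varepsilon=(x/\varepsilon,t/\varepsilon^2)$, and the sum is over $|\alpha|\ge b$, $|\beta|\ge b'$, $j\ge0$ with $|\alpha|+|\beta|+j-b-b'\le N$. Then, for every $p<\infty$,
\begin{equation}\label{main}
\|\mathcal E_\varepsilon^{b,b'}\|_p\lesssim\frac{\omega(\sqrt{t-s}/\varepsilon)}{(t-s)^{(d+b+b')/2}}\exp\Big\{-\frac{\kappa|x-y|^2}{t-s}\Big\}.
\end{equation}
The constant $\kappa>0$ depends only on $d,\lambda,\Lambda$ and the size of the system. The implicit constant depends in addition on $\lambda_1,\lambda_2,p$.
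\end{theorem}

At $t-s=1$ the error is $\varepsilon^2|\ln\varepsilon|^{1/2}$ for $d=2$ and $\varepsilon^{5/2}$ for $d=3$. Keeping only the leading term removes all logarithmic factors from \cite[Theorems 1.2 and 1.3]{PWX}.

\begin{corollary}[First-order estimates]\label{C1}
Write $F^\varepsilon(z)=F(z/\varepsilon)$ and sum over repeated indices. For $s<t$ and $p<\infty$,
\begin{align*}
&\|\Gamma_\varepsilon-\Gamma_0\|_p+(t-s)^{\frac12}\big\|\nabla_x\Gamma_\varepsilon-(e_i+\nabla\phi_i)^\varepsilon(z)\,\partial_{x_i}\Gamma_0\big\|_p\\
&+(t-s)^{\frac12}\big\|\nabla_y\Gamma_\varepsilon-\partial_{y_j}\Gamma_0\,(e_j+\nabla\phi_j^*)^\varepsilon(z')\big\|_p\\
&+(t-s)\big\|\nabla_x\nabla_y\Gamma_\varepsilon-(e_i+\nabla\phi_i)^\varepsilon(z)\,\partial_{x_i}\partial_{y_j}\Gamma_0\,(e_j+\nabla\phi_j^*)^\varepsilon(z')\big\|_p
\lesssim\frac{\varepsilon\,e^{-\kappa|x-y|^2/(t-s)}}{(t-s)^{(d+1)/2}} .
\end{align*}
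The rate $\varepsilon$ is sharp whenever $\phi_i\not\equiv0$ for some $i$.
\end{corollary}

\begin{theorem}[Optimality]\label{T3}
For every $d\ge2$ there is a scalar ensemble satisfying our assumptions with the following property. For every $\kappa>0$ there is $c>0$ such that, whenever $R=\sqrt{t-s}/\varepsilon$ is large enough,
\[
\sup_{x,y}\ (t-s)^{d/2}e^{\kappa|x-y|^2/(t-s)}\|\mathcal E^{0,0}_\varepsilon\|_2\ge c\,\omega(R).
\]
\end{theorem}

We do not prove corresponding lower bounds for the derivative estimates in \eqref{main}.

\subsection{Proof strategy and main ingredients}

We set $\varepsilon=1$ from now on.

\paragraph{Weak-norm estimates.}
Combining a spectral gap with annealed kernel bounds, as in \cite{GNO,MO}, controls the fluctuations of spatial averages of solutions. The next lemma turns bounds on averages into pointwise bounds. It is a variant of the weak-norm estimates in \cite{BGO1} and \cite[Lemma 1.4]{PWX}. Fix $0\le\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$, and let $\zeta_\rho=\rho^{-d}\zeta(\cdot/\rho)$. Convolution with $\zeta_\rho$ acts in space only.

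\begin{lemma}[Weak-norm estimate]\label{LW}
Let $b\in\{0,1\}$, $m\ge0$ and $p\ge1$. Let $u$ be a random solution of $(\partial_t+\mathcal L_1)u=0$ in $Q_r^-(z)=B_r(x)\times(t-r^2,t]$, such that the $L^2(Q_r^-(z))$ norms of $u$ and $\nabla u$ have finite moments. Suppose that
\[
\|\zeta_\rho*\nabla^bu(y,s)\|_{2p}\le W(r/\rho)^m\qquad\text{whenever }B_\rho(y)\subset B_r(x),\ t-r^2<s\le t .
\]
Then $\|\nabla^bu(z)\|_p\lesssim_mW$, uniformly in $r>0$.
\end{lemma}

\paragraph{Correctors.}
We evolve the plane wave $e^{\xi\cdot x}$ for a time $\tau$ and divide by its expectation. The result $\Psi_\tau(\xi)$ is analytic for $|\xi|\lesssim\tau^{-1/2}$. It is a finite-time version of the Taylor--Bloch waves of Benoit and Gloria \cite{BG}. The averaged evolution is a semigroup up to a covariance of forward and backward waves. This covariance gains a factor $\tau^{-1/2}$, and a finite induction gives $\Psi_{2\tau}-\Psi_\tau=O(\tau^{-n/4})$. Cauchy's estimates then produce the correctors of all orders at once. The limit $Z$ of the covariance plays a role similar to the pairing of growing and decaying solutions in \cite{BGO2}.

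\paragraph{Kernel expansions.}
A telescoping argument extends the plane-wave expansion to every $\xi\in\mathbb C^d$, with a polynomial loss in $\sqrt\tau|\xi|$. Its backward version determines the spatial averages of $\nabla_y^{b'}\Gamma(\cdot\,;z')$. We build a superposition of forward waves with nearly the same averages and compare the two by Lemma \ref{LW}. The real part of $\xi$ gives the Gaussian decay, as in Davies' method \cite{Da}.

\subsection{Notation}

\begin{enumerate}
\item Implicit constants may depend on the data in \eqref{ell}--\eqref{hol} and on $p$. Unless stated otherwise, an estimate in $\|\cdot\|_p$ holds for every finite $p$, so we estimate products by H\"older's inequality without comment. The relation $X=O(\delta)$ means $\|X\|_p\lesssim\delta$. A constant $C$ in an exponent depends only on $d,\lambda,\Lambda$ and the size of the system.
\item We write $\xi=\eta+ik$ with $\eta,k\in\R^d$. The product $\xi\cdot x$ is bilinear, and $\ee_\xi(x)=e^{\xi\cdot x}I$. We set $\hat\zeta(\xi)=\int e^{-\xi\cdot x}\zeta(x)\,dx$, $\xi^{\otimes0}=1$ and $\xi^{\otimes1}=\xi$. The coefficient of $\xi^\alpha$ in the Taylor series of $F$ at $0$ is $[\xi^\alpha]F$.
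\item We write $P_{t,s}f(x)=\int\Gamma(x,t;y,s)f(y)\,dy$ for $f$ of at most exponential growth. Constants solve the forward and the backward equation. Hence $\int\Gamma\,dy=\int\Gamma\,dx=I$.
\end{enumerate}

\section{Fluctuation estimates and weak-norm estimates}\label{s2}

\begin{lemma}[Fluctuations of averages]\label{LF}
Let $f$ be smooth and deterministic, with $f$ and $\nabla f$ of at most exponential growth, and let $u=P_{\cdot,s}f$. For $t>s$, $\rho>0$, $b\in\{0,1\}$ and $p\ge2$, the average $F=\zeta_\rho*\nabla^bu(x,t)$ satisfies
\begin{equation}\label{fl}
\|F-\langle F\rangle\|_p^2\lesssim\int_0^{t-s}\!\!\int_{\R^d}\frac{e^{-c|y-x|^2/(\rho^2+\sigma)}}{(\rho^2+\sigma)^{d+1+b}}\,\|\nabla u(y,t-\sigma)\|_{2p}^2\,dy\,d\sigma,
\end{equation}
where $c>0$ depends only on $\kappa_0$.
\end{lemma}

\begin{proof}
We argue entrywise. Apply \eqref{sg} to $F$ and to $|F-\langle F\rangle|^{p/2}$. The inequalities of H\"older and Young give the usual $p$-th moment form of \eqref{sg}. The inequalities of Jensen and Minkowski then give
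\[
\|F-\langle F\rangle\|_p^2\lesssim\int_{\R^{d+1}}\Big\|\frac{\partial F}{\partial a}(w)\Big\|_p^2\,dw .
\]
Let $h=(\nabla^b\zeta_\rho)(x-\cdot)$ and $v(w)=\int h(x')\Gamma(x',t;w)\,dx'$. By Duhamel's formula, $\partial F/\partial a=-\nabla v\otimes\nabla u$ on $\R^d\times(s,t)$, and the derivative vanishes elsewhere. It remains to show that
\[
\|\nabla v(y,t-\sigma)\|_{2p}\lesssim(\rho^2+\sigma)^{-(d+1+b)/2}e^{-c|y-x|^2/(\rho^2+\sigma)} .
\]
If $\sigma\ge\rho^2$, move $\nabla^b$ onto $\Gamma$ and use \eqref{G}. If $\sigma<\rho^2$, write
\[
\nabla v(y,t-\sigma)=\int\big(h(x')-h(y)\big)\nabla_y\Gamma(x',t;y,t-\sigma)\,dx' .
\]
The difference $h(x')-h(y)$ is at most $C\rho^{-d-1-b}|x'-y|$, and it vanishes unless $|x'-y|\ge|y-x|-\rho$. So \eqref{G} gives the bound in this case too.
\end{proof}

For $\tau>0$ and $\xi\in\mathbb C^d$, define
\begin{align*}
M^b_\tau(\xi;z)&=e^{-\xi\cdot x}\,\nabla^bP_{t,t-\tau}\ee_\xi(x),\\
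M^{*b}_\tau(\xi;z')&=e^{\xi\cdot y}\,\nabla_y^b\int e^{-\xi\cdot x}\,\Gamma(x,s+\tau;y,s)\,dx .
\end{align*}
These fields are stationary. By \eqref{G} they are entire in $\xi$, with values in every $L^p$ space of the ensemble. By stationarity, $M^0_\tau$ and $M_\tau^{*0}$ have the same expectation, which we denote by $\bar M_\tau(\xi)$. Duality gives $M^{*b}_\tau(\xi;y,s)=\tilde M^b_\tau(-\xi;y,-s)^T$, where $\tilde M$ is associated with $\tilde a$. Every estimate for $M$ therefore has a counterpart for $M^*$, with products reversed.

\begin{lemma}[Plane waves]\label{LP}
Let $\tau,\rho>0$, $\xi\in\mathbb C^d$ and $u=P_{\cdot,t-\tau}\ee_\xi$. Then
\begin{gather}
\|M^b_\tau\|_p\lesssim|\xi|^be^{C\tau|\eta|^2},\qquad\|M^0_\tau-I\|_p\lesssim\sqrt\tau\,|\xi|e^{C\tau|\eta|^2},\label{pw1}\\
\big\|\zeta_\rho*\nabla^bu(x,t)-e^{\xi\cdot x}\xi^{\otimes b}\hat\zeta(\rho\xi)\bar M_\tau\big\|_p\lesssim\rho^{-\frac d2-b}|\xi|\,e^{\eta\cdot x+C(\tau+\rho^2)|\eta|^2}.\label{pw2}
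\end{gather}
Moreover, there is $\theta\in(0,1]$ such that on $\D_\tau:=\{|\xi|\le\theta/\sqrt\tau\}$ we have
\begin{equation}\label{pw3}
|\bar M_\tau-I|\le\tfrac12,\qquad\|M^0_\tau-\bar M_\tau\|_p\lesssim|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|e^{\xi\cdot h}-1|\le|\xi||h|e^{|\eta||h|}$, $\int\Gamma\,dy=I$ and $\int\nabla_x\Gamma\,dy=0$. Together with \eqref{G}, these give \eqref{pw1}. The term subtracted in \eqref{pw2} is the expectation of the first term. So \eqref{pw2} follows from \eqref{fl}, \eqref{pw1} and $\int_0^\infty(\rho^2+\sigma)^{-d/2-1-b}d\sigma\lesssim\rho^{-d-2b}$.

The first bound in \eqref{pw3} follows from \eqref{pw1}, and so does the second if $\tau\le1$. If $\tau\ge1$, then \eqref{pw1} gives $u(0,t)-\zeta_1*u(0,t)=O(|\xi|)$, and we apply \eqref{pw2} with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LW}]
Both \eqref{ell} and \eqref{G} are invariant under parabolic rescaling, so we may take $r=1$ and $z=0$. In this proof $\|\cdot\|_{(\varrho)}$ is the norm of $L^2(Q_\varrho^-)$.

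\step1 We show that $\varphi(\varrho):=\big\|\|\nabla^bu\|_{(\varrho)}\big\|_{2p}$ satisfies $\varphi(1/2)\lesssim W$. Let $1/2\le\varrho<\varrho'\le1$, $h=\varrho'-\varrho$, $\varrho''=\varrho+h/2$ and $\rho\le h/2$. If $b=0$, Caccioppoli's inequality gives
\[
\|u\|_{(\varrho)}\le\rho\|\nabla u\|_{(\varrho'')}+\|\zeta_\rho*u\|_{(\varrho)}\lesssim\frac\rho h\|u\|_{(\varrho')}+\|\zeta_\rho*u\|_{(\varrho)} .
\]
If $b=1$, we use weighted means as in \cite{GiS}. Take a cut-off $\chi(x)$ for $B_\varrho$ in $B_{\varrho''}$, and set $u_\chi(t)=\int\chi^2u/\int\chi^2$. Test the equation with $\chi^2(u-u_\chi)$ times a cut-off in time. The term containing $\partial_tu_\chi$ vanishes, because $\int\chi^2(u-u_\chi)=0$. Hence $\|\nabla u\|_{(\varrho)}\lesssim h^{-1}\|u-u_\chi\|_{(\varrho'')}$. At each time, $\|u-u_\chi\|_{L^2(B_{\varrho''})}\lesssim\inf_c\|u-c\|_{L^2(B_{\varrho''})}$. Splitting $u=(u-\zeta_\rho*u)+\zeta_\rho*u$ and using Poincar\'e's inequality, we get
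\[
\|\nabla u\|_{(\varrho)}\lesssim\frac\rho h\|\nabla u\|_{(\varrho')}+\frac1h\|\zeta_\rho*\nabla u\|_{(\varrho'')} .
\]
In both cases choose $\rho$ to be a small multiple of $h$. Minkowski's inequality yields
\[
\varphi(\varrho)\le2^{-m-2}\varphi(\varrho')+C_mh^{-m-1}W .
\]
Since $\varphi(1)<\infty$, iteration along the radii $1-2^{-j-1}$ proves the claim.

\step2 We pass to the pointwise bound. Set $c=0$ if $b=0$. If $b=1$, set $c=u_\chi(0)$, where $\chi$ is a cut-off for $B_{1/3}$ in $B_{1/2}$. Then
\begin{equation}\label{loc}
\|u-c\|_{(1/3)}+\|\nabla u\|_{(1/3)}\lesssim\|\nabla^bu\|_{(1/2)} .
\end{equation}
For $b=0$ this is Caccioppoli's inequality. For $b=1$ it follows from Poincar\'e's inequality and the bound $|\partial_tu_\chi|\lesssim\|\nabla u(\cdot,t)\|_{L^2(B_{1/2})}$, which comes from the equation.

Let $\psi$ be a cut-off that equals $1$ on $Q^-_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/3}^-$. The representation formula for $\psi(u-c)$ gives
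\[
\nabla^bu(0)=\int\nabla_x^b\Gamma(0;\cdot)\big((u-c)\partial_t\psi-\nabla\psi\cdot a\nabla u\big)+\int\nabla_x^b\nabla_y\Gamma(0;\cdot)\cdot a\nabla\psi\,(u-c).
\]
By \eqref{G}, both kernels are $O(1)$ where the derivatives of $\psi$ do not vanish. H\"older's inequality and \eqref{loc} give $\|\nabla^bu(0)\|_p\lesssim\varphi(1/2)\lesssim W$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

For $\xi\in\D_\tau$, and for $\xi\in\D_{\sigma+\tau}$ in the last formula, define
\[
\Psi^b_\tau=M^b_\tau\bar M_\tau^{-1},\quad\Psi^{*b}_\tau=\bar M_\tau^{-1}M_\tau^{*b},\quad A_\tau=\langle\xi\cdot a\Psi^1_\tau\rangle,\quad Z_{\sigma,\tau}=\langle\Psi^{*0}_\sigma(0)\Psi^0_\tau(0)\rangle .
\]
Then $\langle\Psi^0_\tau\rangle=\langle\Psi^{*0}_\tau\rangle=I$ and $\Psi^1_\tau=(\nabla+\xi)\Psi^0_\tau$. By Lemma \ref{LP},
\begin{equation}\label{psi0}
\|\Psi^0_\tau-I\|_p+\|\Psi^1_\tau\|_p\lesssim|\xi|,\qquad|A_\tau|\lesssim|\xi|^2\qquad\text{on }\D_\tau .
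\end{equation}

\begin{lemma}[Averaged evolution]
On $\D_\tau$ and $\D_{\sigma+\tau}$, respectively,
\begin{equation}\label{id}
\partial_\tau\bar M_\tau=A_\tau\bar M_\tau,\qquad\bar M_{\sigma+\tau}=\bar M_\sigma Z_{\sigma,\tau}\bar M_\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $u=P_{\cdot,0}\ee_\xi$ we have $\langle u(x,\tau)\rangle=e^{\xi\cdot x}\bar M_\tau$ and $\langle a\nabla u\rangle(x,\tau)=e^{\xi\cdot x}\langle aM^1_\tau\rangle$. Taking the expectation of the equation for $u$ gives the first identity. By the composition formula and a shift by $y$,
\begin{align*}
\bar M_{\sigma+\tau}&=\int e^{\xi\cdot y}\big\langle\Gamma(0,\sigma;y,0)M^0_\tau(\xi;y,0)\big\rangle\,dy\\
&=\int e^{\xi\cdot y}\big\langle\Gamma(-y,\sigma;0,0)M^0_\tau(\xi;0)\big\rangle\,dy=\langle M_\sigma^{*0}(\xi;0)M_\tau^0(\xi;0)\rangle .
\end{align*}
This is the second identity.
\end{proof}

\begin{proposition}[Increments]\label{P1}
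For $0<\tau<\tau'\le2\tau$, $\xi\in\D_{\tau'}$ and $b\in\{0,1\}$,
\begin{equation}\label{inc}
\|\Psi^b_{\tau'}-\Psi^b_\tau\|_p+\|\Psi^{*b}_{\tau'}-\Psi^{*b}_\tau\|_p\lesssim\tau^{-(\nu+b)/2}\qquad\text{with }\nu=n/2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{psi0}, the estimate holds with $\nu=0$. We assume it for some $\nu\in[0,n/2)$ and prove it for $\min\{\nu+1,n/2\}$. Finitely many such steps prove the proposition. We may assume $\tau\ge2$, since otherwise the case $\nu=0$ suffices. By duality it is enough to treat $\Psi$.

Let $r=\sqrt{\tau/2}$ and $h=\tau'-\tau$. The function
\[
u=(P_{\cdot,-\tau'}\ee_\xi)\bar M_{\tau'}^{-1}-(P_{\cdot,-\tau}\ee_\xi)\bar M_\tau^{-1}
\]
is a solution in $Q_r^-(0)$, and $\nabla^bu(0)=\Psi^b_{\tau'}(0)-\Psi^b_\tau(0)$. Let $0\le\sigma\le\tau/2$. Applying \eqref{id} to $\tau'-\sigma=(\tau-\sigma)+h$ and to $\tau'=\tau+h$, we find
\[
\bar M_{\tau'-\sigma}\bar M_{\tau'}^{-1}-\bar M_{\tau-\sigma}\bar M_\tau^{-1}=\bar M_{\tau-\sigma}\,(Z_{\tau-\sigma,h}-Z_{\tau,h})\,Z_{\tau,h}^{-1}\bar M_\tau^{-1} .
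\]
The outer factors on the right are bounded, by \eqref{pw3} and \eqref{id}. Since $\Psi^{*0}_{\tau-\sigma}-\Psi_\tau^{*0}$ has mean zero, the induction hypothesis and \eqref{psi0} give
\[
|Z_{\tau-\sigma,h}-Z_{\tau,h}|=\big|\big\langle(\Psi^{*0}_{\tau-\sigma}-\Psi^{*0}_\tau)(\Psi^0_h-I)\big\rangle\big|\lesssim r^{-\nu-1} .
\]
We now apply \eqref{pw2} to both terms of $u$ and use $|\xi|\lesssim1/r$. For $B_\rho(y)\subset B_r$ this gives
\[
\|\zeta_\rho*\nabla^bu(y,-\sigma)\|_p\lesssim r^{-\nu-1-b}+(r/\rho)^{\frac d2+b}\,r^{-\frac n2-b}.
\]
Lemma \ref{LW} completes the induction step.
\end{proof}

Let $\Psi^b_{\tau,\alpha}=[\xi^\alpha]\Psi^b_\tau$. We use Cauchy's estimate in the following form. If $F$ is analytic and $\|F\|_p\le K$ on $\D_\tau$, then its homogeneous part of degree $l$ has norm at most $K(\sqrt\tau|\xi|/\theta)^l$, and $\|[\xi^\alpha]F\|_p\lesssim_\alpha K\tau^{|\alpha|/2}$.

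\begin{proposition}[Stationary limits]\label{P2}
For $|\alpha|\le N+b$, the fields $\Psi^b_{\tau,\alpha}$ are $O(1)$ uniformly in $\tau>0$ and converge to stationary fields $\Phi^b_\alpha$. For $\tau=R^2\ge1$,
\begin{align}
\|\Psi^b_{\tau,\alpha}-\Phi^b_\alpha\|_p&\lesssim R^{|\alpha|-b-n/2}&&\text{for }|\alpha|\le N+b,\label{conv}\\
\Big\|\Psi^b_\tau(\xi)-\sum_{|\alpha|\le N+b}\xi^\alpha\Phi^b_\alpha\Big\|_p&\lesssim R^{-b}\omega(R)&&\text{for }\xi\in\D_{4\tau}.\label{rem}
\end{align}
\end{proposition}

\begin{proof}
\step1 Degrees below $n/2+b$. For $\tau\le2$, every coefficient $\Psi^b_{\tau,\alpha}$ is $O(1)$ by \eqref{psi0}. By \eqref{inc} and Cauchy's estimate,
\begin{equation}\label{incc}
\|\Psi^b_{\tau',\alpha}-\Psi^b_{\tau,\alpha}\|_p\lesssim R^{|\alpha|-b-n/2}\qquad\text{for }\tau\le\tau'\le2\tau .
\end{equation}
If $|\alpha|\le N+b$, the exponent is negative. Dyadic summation gives the uniform bound, the convergence, and \eqref{conv}. These degrees contribute $O(R^{-n/2-b})$ to \eqref{rem}.

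\step2 Degrees above $n/2+b$. Let $l_0$ be the least integer greater than $n/2+b$. Write $\tau=2^J\tau_0$ with $\tau_0\in[1,2)$, and let $\tau_j=2^j\tau_0$. On $\D_{4\tau}$, the terms of degree at least $l_0$ in $\Psi^b_{\tau_{j+1}}-\Psi^b_{\tau_j}$, $j<J$, sum to $O(|\xi|^{l_0}\tau_j^{(l_0-n/2-b)/2})$. Those in $\Psi^b_{\tau_0}$ sum to $O(|\xi|^{l_0})$. The sum over $j$ is geometric, and the total is $O(R^{-n/2-b})$. This proves \eqref{rem} for odd $d$.

\step3 The critical degree. Let $d$ be even, $|\alpha|=l=n/2+b$, and $R\ge3$. Summing \eqref{incc} gives $\Psi^b_{\tau',\alpha}=O(\ln R)$ for all $\tau'\le\tau$. To finish the proof we must improve this to $\Psi^b_{\tau,\alpha}=O(\ln^{1/2}R)$.

The function $U=[\xi^\alpha]\big((P_{\cdot,-\tau}\ee_\xi)\bar M_\tau^{-1}\big)$ is a solution with deterministic polynomial data at time $-\tau$, and $\nabla^bU(0)=\Psi^b_{\tau,\alpha}(0)$. For $0\le\sigma<\tau$ and $i\in\{0,1\}$,
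\begin{equation}\label{U}
\nabla^iU(y,-\sigma)=[\xi^\alpha]\big(e^{\xi\cdot y}\,\Psi^i_{\tau-\sigma}(y,-\sigma)\,E_\sigma\big),\qquad E_\sigma:=\bar M_{\tau-\sigma}\bar M_\tau^{-1}.
\end{equation}
By \eqref{id}, $\partial_\sigma E_\sigma=-A_{\tau-\sigma}E_\sigma$ and $E_0=I$. The Taylor series of $A_{\tau-\sigma}$ starts in degree two. By Step 1, its coefficients are bounded up to degree $N+2=n/2+1$. Induction on the degree shows that the coefficients of $E_\sigma$ of degree $l'\le n/2+1$ are $O((1+\sigma)^{l'/2})$. Since $\Psi^1$ has no constant term, \eqref{U} gives
\begin{align*}
\|\nabla U(y,-\sigma)\|_p&\lesssim(1+|y|+\sqrt\sigma)^{l-1}+b\ln R,\\
|\langle\nabla^bU(y,-\sigma)\rangle|&\lesssim(1+|y|+\sqrt\sigma)^{n/2}.
\end{align*}
Choose $r=(\ln R)^{1/n}$. Let $F=\zeta_\rho*\nabla^bU(y,s)$ with $B_\rho(y)\subset B_r$ and $-r^2<s\le0$. Then $|\langle F\rangle|\lesssim r^{n/2}=\ln^{1/2}R$. Since $l-1=d/2+b$, Lemma \ref{LF} yields
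\begin{align*}
\|F-\langle F\rangle\|_p^2&\lesssim\int_0^\tau\frac{(r^2+\sigma)^{d/2+b}+b\ln^2R}{(\rho^2+\sigma)^{d/2+1+b}}\,d\sigma\\
&\lesssim(r/\rho)^{d+2b}+\ln R+\rho^{-n}\ln^2R\lesssim(r/\rho)^n\ln R .
\end{align*}
Lemma \ref{LW} now gives $\nabla^bU(0)=O(\ln^{1/2}R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Set $\phi_\alpha=\Phi^0_\alpha$ for $1\le|\alpha|\le N$. We have $\Psi^1_{\tau,\alpha}=\nabla\Psi^0_{\tau,\alpha}+\sum_ie_i\Psi^0_{\tau,\alpha-e_i}$. Hence $\nabla\Psi^0_{\tau,\alpha}$ converges for $|\alpha|\le N+1$, and we call the limit $\nabla\phi_\alpha$. It is curl-free, and it is the gradient of $\phi_\alpha$ if $|\alpha|\le N$. Stationarity, the vanishing of the means, and the moment bounds pass to the limit. Moreover, $\sum_{|\alpha|\le N+b}\xi^\alpha\Phi^b_\alpha$ is the polynomial $\Phi^b$ of the theorem.

Fix $s$. By the equation for $P_{\cdot,s}\ee_\xi$ and \eqref{id}, the field $\Psi(z)=\Psi^0_{t-s}(z)$ solves
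\[
\partial_t\Psi+\Psi A_{t-s}=(\nabla+\xi)\cdot a\Psi^1_{t-s}.
\]
Take coefficients of degree at most $N$ and let $s\to-\infty$. This gives \eqref{hier}. In degree one, \eqref{hier} is the first-order corrector equation. By uniqueness, the quadratic part of $A$ is $\xi\cdot\bar a\xi$.
\end{proof}

\begin{corollary}[Low frequencies]
For $\tau=R^2\ge1$ and $\xi\in\D_{8\tau}$,
\begin{equation}\label{low}
\|M^b_\tau Z-\Phi^be^{\tau A}\|_p\lesssim R^{-b}\omega(R).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{rem} with $b=1$, we have $|A_\sigma-A|\lesssim R^{-2}\omega(R)$ for $\sigma\in[\tau,2\tau]$. Also $|A|+|A_\sigma|\lesssim R^{-2}$. The first identity in \eqref{id} and Gronwall's inequality give $\bar M_{2\tau}\bar M_\tau^{-1}=e^{\tau A}+O(\omega(R))$.

By the second identity, $\bar M_{2\tau}\bar M_\tau^{-1}=\bar M_\tau Z_{\tau,\tau}$. By \eqref{rem} and its adjoint version, $Z_{\tau,\tau}=Z+O(\omega(R))$. Hence $\bar M_\tau Z=e^{\tau A}+O(\omega(R))$. Multiply on the left by $\Psi^b_\tau=O(R^{-b})$ and use \eqref{rem} once more.
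\end{proof}

\section{Estimates at all frequencies}\label{s4}

Let $\KK_\tau(\xi)=\sum_{j\le N}\hat K_j(\xi,\tau)$ and $G_\tau(\xi)=\exp\{-\frac\lambda2\tau|k|^2+C\tau|\eta|^2\}$.

\begin{lemma}[Effective kernels]\label{LK}
There is $\theta_1\in(0,\theta/6]$ such that, for $|\xi|\le\theta_1$,
\begin{equation}\label{K1}
|Z^{-1}|\le2,\qquad|e^{\tau A}|\le G_\tau,\qquad|\KK_\tau-e^{\tau A}Z^{-1}|\lesssim|\xi|^{N+1}G_\tau .
\end{equation}
For all $\xi\in\mathbb C^d$ and $j\le N$,
\begin{equation}\label{K2}
|\hat K_j(\xi,\tau)|\lesssim|\xi|^jG_\tau,\qquad|\KK_\sigma Z\KK_\tau-\KK_{\sigma+\tau}|\lesssim|\xi|^{N+1}(1+|\xi|)^{3N}G_{\sigma+\tau}.
\end{equation}
Moreover, $K_j(rx,r^2\tau)=r^{-d-j}K_j(x,\tau)$, and
\begin{equation}\label{K3}
|\partial^\alpha K_j(x,\tau)|\lesssim_\alpha\tau^{-(d+j+|\alpha|)/2}e^{-\kappa|x|^2/\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta_1$ so that $|Z-I|\le\frac12$ and $|A-\xi\cdot\bar a\xi|\le\frac\lambda4|\xi|^2$ for $|\xi|\le2\theta_1$. Let $\epsilon\in\mathbb C$ with $|\epsilon\xi|\le2\theta_1$. By the ellipticity of $\bar a$, the Hermitian part of $\epsilon^{-2}A(\epsilon\xi)$ is at most $-\frac\lambda2|k|^2+C|\eta|^2$. So its exponential at time $\tau$ is bounded by $G_\tau$, and the generating function in \eqref{defK} is bounded by $2G_\tau$.

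Cauchy's estimate on the circle $|\epsilon|=2\theta_1/|\xi|$ gives $|\hat K_j|\le2(|\xi|/2\theta_1)^jG_\tau$ for all $j$. This proves \eqref{K1} and the first bound in \eqref{K2}. The second bound follows from \eqref{K1} if $|\xi|\le\theta_1$, and from the first bound otherwise.

Each $\hat K_j$ is entire in $\xi$, and \eqref{defK} gives $\hat K_j(\xi,\tau)=\tau^{-j/2}\hat K_j(\sqrt\tau\xi,1)$. This is the scaling of $K_j$. To get \eqref{K3}, shift the contour in \eqref{defK} to $\eta=-x/(2C\tau)$.
\end{proof}

Below, $w=w(\xi)$ denotes a weight of the form $(1+R|\xi|)^Ce^{CR^2|\eta|^2}$, where $C$ may change from line to line. For $R\ge1$ we have
\begin{equation}\label{wt}
\|\Phi^b\|_p+\|\Phi^{*b}\|_p\lesssim R^{-b}w,\qquad|Z|+|\KK_{R^2}|\lesssim w,\qquad|\xi|^{N+1}\le R^{-n/2}w .
\end{equation}

\begin{proposition}[Plane-wave expansion]\label{P3}
For $\tau=R^2\ge1$, $b\in\{0,1\}$ and all $\xi\in\mathbb C^d$,
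\begin{equation}\label{all}
\|M^b_\tau-\Phi^b\KK_\tau\|_p+\|M^{*b}_\tau-\KK_\tau\Phi^{*b}\|_p\lesssim R^{-b}\omega(R)\,w(\xi).
\end{equation}
In particular, $|\bar M_\tau-\KK_\tau|\lesssim\omega(R)w$.
\end{proposition}

\begin{proof}
\step1 The forward estimate. If $|\xi|\ge\theta_1$, then $1\lesssim R^{-n/2}(R|\xi|)^{n/2}$, and the bound follows from \eqref{pw1} and \eqref{wt}.

Let $|\xi|<\theta_1$. Let $J$ be the least positive integer with $16\tau|\xi|^2\le J\theta^2$, and set $h=r^2=\tau/J$. Then $\xi\in\D_{16h}$ and $J\lesssim1+\tau|\xi|^2$. Also $h\ge1$: this is clear if $J=1$, and otherwise $h>\theta^2/(32|\xi|^2)\ge1$. So \eqref{low} applies at the times $h$ and $2h$. It shows that
\[
D^b:=M^b_{2h}Z-M^b_hZe^{hA}=O(r^{-b}\omega(r)).
\]
For $0\le j<J$, let $V_j=(P_{\tau,jh}\ee_\xi)Ze^{jhA}$. For $j\le J-2$, the composition formula gives
\[
V_j-V_{j+1}=P_{\tau,(j+2)h}\big[\ee_\xi D^0(\cdot,(j+2)h)\big]e^{jhA}.
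\]
We claim that $\nabla^b(V_j-V_{j+1})(0)=O(r^{-b}\omega(r)e^{C\tau|\eta|^2})$. If $j=J-2$, this follows from the bound on $D^b$ and \eqref{K1}. If $j<J-2$, the propagator acts for a time at least $h$, and the claim follows from \eqref{G}, the bound on $D^0$, and \eqref{K1}.

Now $\nabla^bV_0(0)=M^b_\tau Z$ and $\nabla^bV_{J-1}(0)=M^b_hZe^{(\tau-h)A}$, both evaluated at $z=(0,\tau)$. Summing over $j$ and applying \eqref{low} at time $h$, we obtain
\[
\|M^b_\tau Z-\Phi^be^{\tau A}\|_p\lesssim Jr^{-b}\omega(r)e^{C\tau|\eta|^2}\lesssim J^{1+\frac n4+\frac b2}R^{-b}\omega(R)e^{C\tau|\eta|^2}\lesssim R^{-b}\omega(R)w .
\]
Multiplying by $Z^{-1}$ and using \eqref{K1} and \eqref{wt} proves the forward estimate. Its expectation for $b=0$ is the bound on $\bar M_\tau-\KK_\tau$.

\step2 The backward estimate. Step 1 for $\tilde a$ gives the backward estimate with some deterministic symbol $\KK^*_\tau$ in place of $\KK_\tau$. Its expectation for $b=0$ gives $|\bar M_\tau-\KK_\tau^*|\lesssim\omega(R)w$. Hence $|\KK_\tau-\KK_\tau^*|\lesssim\omega(R)w$, and \eqref{wt} allows us to replace $\KK_\tau^*$ by $\KK_\tau$.
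\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s5}

\subsection{Proof of Theorem \ref{T2}}

\step1 Reduction. We have $\Gamma_\varepsilon(z;z')=\varepsilon^{-d}\Gamma(z/\varepsilon;z'/\varepsilon)$. By the scaling of $K_j$ and stationarity, we may take $\varepsilon=1$, $z'=0$ and $z=(x,\tau)$ with $\tau=R^2$. By \eqref{K3}, a term of order $o=|\alpha|+|\beta|+j-b-b'$ in \eqref{defE} is $O(R^{-o-d-b-b'}e^{-\kappa|x|^2/\tau})$. Together with \eqref{G}, this proves \eqref{main} for $R\le2$.

Let $R\ge2$. Fix $\eta\in\R^d$ and consider
\begin{equation}\label{S}
S=\int_{\R^d}e^{\xi\cdot x}\,\Phi^b(\xi;z)\,\KK_\tau(\xi)\,\Phi^{*b'}(\xi;0)\dk,\qquad\xi=\eta+ik .
\end{equation}
By Cauchy's theorem, $S$ does not depend on $\eta$. It equals the sum in \eqref{defE} extended to all $|\alpha|\le N+b$, $|\beta|\le N+b'$ and $j\le N$. The additional terms have order at least $N+1\ge n/2$, so they satisfy the bound in \eqref{main}. It therefore suffices to prove that
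\begin{equation}\label{goal}
\|\nabla_x^b\nabla_y^{b'}\Gamma(z;0)-S\|_p\lesssim W:=R^{-d-b-b'}\omega(R)\,e^{\eta\cdot x+C\tau|\eta|^2},
\end{equation}
and then to choose $\eta=-x/(2C\tau)$.

\step2 Comparison with a superposition of plane waves. Set
\[
H(\xi)=Z\,\KK_{\tau/2}\,\Phi^{*b'}(\xi;0),\qquad U=\nabla_y^{b'}\Gamma(\cdot\,;0),\qquad V=\int(P_{\cdot,\tau/2}\ee_\xi)H(\xi)\dk .
\]
By \eqref{K2} and \eqref{wt},
\begin{equation}\label{H}
\|H(\xi)\|_p\lesssim R^{-b'}w(\xi)e^{-\lambda\tau|k|^2/4}.
\end{equation}
Thus $U$ and $V$ are solutions for times greater than $\tau/2$, and they satisfy the moment condition of Lemma \ref{LW} in $Q^-_{R/2}(z)$.

Let $3\tau/4<\sigma\le\tau$ and $B_\rho(x')\subset B_{R/2}(x)$. By definition, $\int e^{-\xi\cdot x''}U(x'',\sigma)\,dx''=M^{*b'}_\sigma(\xi;0)$. We apply Fourier inversion to $\zeta_\rho*\nabla^bU$, and \eqref{pw2} to the waves that make up $V$. This gives
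\begin{equation}\label{av}
\zeta_\rho*\nabla^b(U-V)(x',\sigma)=\int e^{\xi\cdot x'}\Big\{\xi^{\otimes b}\hat\zeta(\rho\xi)\big(M^{*b'}_\sigma-\bar M_{\sigma-\tau/2}H\big)-\mathcal FH\Big\}\dk,
\end{equation}
where the fluctuation $\mathcal F$ satisfies
\[
\|\mathcal F\|_p\lesssim\rho^{-\frac d2-b}|\xi|e^{C\tau|\eta|^2}\lesssim(R/\rho)^{\frac d2+b}R^{-\frac n2-b}w .
\]
Note that $\sigma-\tau/2\ge\tau/4\ge1$. Up to errors $O(R^{-b'}\omega(R)w)$, Proposition \ref{P3}, \eqref{K2} and \eqref{wt} give successively
\[
\bar M_{\sigma-\tau/2}H\approx\KK_{\sigma-\tau/2}Z\KK_{\tau/2}\Phi^{*b'}\approx\KK_\sigma\Phi^{*b'}\approx M_\sigma^{*b'} .
\]
For every $l$ we have $|\hat\zeta(\rho\xi)|\lesssim_l(1+\rho|\xi|)^{-l}e^{\rho|\eta|}$. Also $1+R|\xi|\le(R/\rho)(1+\rho|\xi|)$. Hence, for some fixed $m\ge n$,
\[
\int|\xi|^b|\hat\zeta(\rho\xi)|\,w(\xi)\,dk\lesssim(R/\rho)^mR^{-d-b}e^{C\tau|\eta|^2}.
\]
The term $\mathcal FH$ is integrated using \eqref{H}. Since $e^{\eta\cdot x'}\lesssim e^{\eta\cdot x+\tau|\eta|^2}$, the right-hand side of \eqref{av} is $O((R/\rho)^mW)$. Lemma \ref{LW} yields
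\begin{equation}\label{UV}
\|\nabla^bU(z)-\nabla^bV(z)\|_p\lesssim W .
\end{equation}

\step3 Expansion at the observation point. We have $\nabla^bV(z)=\int e^{\xi\cdot x}M^b_{\tau/2}(\xi;z)H(\xi)\dk$. By \eqref{all} and \eqref{H}, we may replace $M^b_{\tau/2}$ by $\Phi^b\KK_{\tau/2}$ with an error $O(W)$. By \eqref{K2} and \eqref{wt}, we may then replace $\KK_{\tau/2}Z\KK_{\tau/2}$ by $\KK_\tau$, again with an error $O(W)$. Thus $\nabla^bV(z)=S+O(W)$. Together with \eqref{UV}, this proves \eqref{goal}.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
Let $R=\sqrt{t-s}/\varepsilon$. If $R\le1$, use \eqref{G} and \eqref{K3}. If $R\ge1$, then $\omega(R)\lesssim R^{-1}$, and every term of positive order in \eqref{defE} has relative size $O(R^{-1})$. The term of order zero is the one displayed in the corollary.

For sharpness, \eqref{id} and \eqref{psi0} give $\bar M_\tau=I+O(|\xi|^2)$ near $\xi=0$. Therefore
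\[
\varepsilon^{-1}\int(\Gamma_\varepsilon-\Gamma_0)(z;y,s)(y_i-x_i)\,dy=\Psi^0_{R^2,e_i}(z/\varepsilon).
\]
By \eqref{conv}, the $\|\cdot\|_2$ norm of the right-hand side tends to $\|\phi_i\|_2$ as $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\mathcal W$ be white noise on $\R^{d+1}$, and let $\chi\in C_0^\infty(Q_1(0))$ be even with $\int\chi=1$. Set
\[
g=\chi*\mathcal W,\qquad a=(1+\delta\tanh g)\,\mathrm{Id},
\]
where $\delta>0$ is small. The Gaussian Poincar\'e inequality gives \eqref{sg}. Since $g$ is a smooth stationary Gaussian field with finite range of dependence, the other assumptions hold too. The energy identity for the correctors gives $\|\nabla\phi_1\|_2,\|\nabla\phi_1^*\|_2\le\delta/(1-\delta)$. So, for small $\delta$, the vector $q$ with components
\[
q_j=\big\langle\cosh^{-2}(g)\,(e_j+\nabla\phi_j^*)\cdot(e_1+\nabla\phi_1)\big\rangle
\]
satisfies $q_1>0$. We fix such a $\delta$. Let $\mathbb E_T$ be the conditional expectation given the noise at times greater than $-T$. Take $\varepsilon=1$, $z=0$, $s=-\tau=-R^2$, and let $\gamma$ be the supremum in the theorem.

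\step1 Lower bounds for the correctors. We claim that, for large $R$,
\begin{align}
\|\phi_1(0)-\mathbb E_{\tau+1}\phi_1(0)\|_2&\gtrsim R^{1-n/2},\label{lb1}\\
\|\Psi^0_{\tau,\frac n2e_1}(0)\|_2&\gtrsim\ln^{1/2}R\qquad\text{if $d$ is even}.\label{lb2}
\end{align}
Let $1\le l\le n/2$ be an integer. Let $U$ be as in \eqref{U}, with $\alpha=le_1$ and with a time $\tau'$ in place of $\tau$. We use Gaussian integration by parts and the functional derivative computed in Lemma \ref{LF}, applied to $\zeta_\rho*U(0)$ with $\rho\to0$. This shows that, away from the origin, the projection of $U(0)$ on the first Wiener chaos has kernel $-\delta\,\chi*f$, where
\[
f(y,-\sigma)=\big\langle\cosh^{-2}(g)\,\nabla_y\Gamma(0;\cdot)\cdot\nabla U\big\rangle(y,-\sigma)\qquad\text{for }0<\sigma<\tau' .
\]
Let $1\le\sigma\le\tau'/2$ and $|y|\lesssim\sqrt\sigma$. By Corollary \ref{C1},
\[
\nabla_y\Gamma(0;y,-\sigma)=(e_j+\nabla\phi_j^*)(y,-\sigma)\,\partial_{y_j}\Gamma_0(0;y,-\sigma)+O(\sigma^{-n/2}).
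\]
By \eqref{conv}, for $\sigma'\le\sigma$ the linear part of $\Psi^1_{\tau'-\sigma'}$ and the quadratic part of $A_{\tau'-\sigma'}$ have coefficients within $O(\sigma^{-1})$ of their limits. The higher coefficients that occur in \eqref{U} are bounded. Hence
\[
\nabla U(y,-\sigma)=(e_1+\nabla\phi_1)(y,-\sigma)\,\pi(y,\sigma)+O(\sigma^{(l-2)/2}),\qquad\pi=[\xi_1^{l-1}]\,e^{\xi_1y_1-\sigma\bar a_{11}\xi_1^2}.
\]
It follows that
\[
f(y,-\sigma)=\pi(y,\sigma)\;q\cdot\nabla_y\Gamma_0(0;y,-\sigma)+O(\sigma^{(l-n-1)/2}).
\]
The leading term is parabolically homogeneous of degree $l-n$. It is real analytic and not identically zero, since $\pi\not\equiv0$ and $q\ne0$. Convolution with $\chi$ changes it by $O(\sigma^{(l-n-1)/2})$. So there is $T_0$ such that
\[
\int_T^{2T}\!\!\int_{|y|^2\le T}|\chi*f|^2(y,-\sigma)\,dy\,d\sigma\gtrsim T^{\,l-n/2}\qquad\text{for }T_0\le T\le\tau'/8 .
\]
We conclude by Bessel's inequality. For \eqref{lb1}, take $l=1$ and $T=2\tau$, and let $\tau'\to\infty$. For \eqref{lb2}, take $l=n/2$ and $\tau'=\tau$, and sum over dyadic $T$.

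\step2 Testing the error against plane waves. Let $\xi\in\D_\tau$, $K=\sum_{j\le N}K_j$ and $\phi_0=1$. Define
\[
Y_\alpha=\sum_{|\beta|\le N}\int\big(\partial_x^\alpha\partial_y^\beta K(x-y,\tau)\big)\big|_{x=0}\,\Phi_\beta^{*0}(y,-\tau)\,e^{\xi\cdot y}dy,\qquad X=M^0_\tau(\xi;0)-\sum_{|\alpha|\le N}\phi_\alpha(0)Y_\alpha .
\]
Up to terms of order at least $N+1$, $X$ is the integral of $\mathcal E_1^{0,0}$ against $e^{\xi\cdot y}$. Hence
\begin{equation}\label{X}
\|X\|_2\lesssim\gamma+R^{-N-1}.
\end{equation}
By \eqref{K3}, $\langle Y_\alpha\rangle=\xi^\alpha\KK_\tau=O(R^{-|\alpha|})$ and $Y_\alpha-\langle Y_\alpha\rangle=O(R^{-|\alpha|-1})$. By Proposition \ref{P3} and \eqref{pw3}, $|\KK_\tau|\ge1/4$ for large $R$. All correctors below are evaluated at $0$ unless they occur inside $Y_\alpha$.

\step3 Odd dimensions. The variables $M^0_\tau$, $\Psi^0_\tau$ and $Y_\alpha$ depend only on the noise at times greater than $-\tau-1$. By \eqref{conv}, $\phi_\alpha-\mathbb E_{\tau+1}\phi_\alpha=O(R^{|\alpha|-n/2})$. Therefore
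\[
X-\mathbb E_{\tau+1}X=-(\Phi^0-\mathbb E_{\tau+1}\Phi^0)\KK_\tau+O(R^{-n/2-1}).
\]
Divide by $\KK_\tau$ and apply Cauchy's estimate to the coefficient of $\xi_1$. By \eqref{lb1} and \eqref{X},
\[
R^{-n/2}\lesssim\gamma+R^{-N-1}+R^{-n/2-1}.
\]
Since $N+1=n/2+1/2$, this gives $\gamma\gtrsim R^{-n/2}$ for large $R$.

\step4 Even dimensions. In $X$, replace $M^0_\tau$ by $\Psi^0_{\tau/8}\bar M_\tau$, replace $\phi_\alpha$ by $\Psi^0_{\tau/8,\alpha}$, and replace $\Phi^{*0}_\beta$ by the corresponding coefficient of $\Psi^{*0}_{\tau/2}$. By \eqref{inc} and \eqref{conv}, this changes $X$ by $O(R^{-n/2})$. It does not change $\langle Y_\alpha\rangle$.

For large $R$, the new forward fields depend only on the noise at times greater than $-\tau/4$. The new backward fields depend only on the noise at earlier times. We apply $\mathbb E_{\tau/4}$ and undo the first two replacements. This gives
\[
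\mathbb E_{\tau/4}X=X'+O(R^{-n/2}),\qquad X':=M^0_\tau-\Phi^0\KK_\tau .
\]
Now $X'-\Phi^0\langle X'\rangle=(\Psi^0_\tau-\Phi^0)\bar M_\tau$. Since $N+1=n/2$, the bound \eqref{X} yields $\|\Psi^0_\tau-\Phi^0\|_2\lesssim\gamma+R^{-n/2}$ on $\D_\tau$. The polynomial $\Phi^0$ has degree less than $n/2$. So Cauchy's estimate and \eqref{lb2} give
\[
\ln^{1/2}R\lesssim R^{n/2}\gamma+1 .
\]
Thus $\gamma\gtrsim\omega(R)$ for large $R$.\qed

\end{document}
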